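\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{intromain}{Theorem \ref{t:main}}
\newtheorem*{introlsc}{Corollary \ref{c:lsc}}
\newtheorem*{introtransfer}{Theorem \ref{t:transfer}}
\newtheorem*{intromeasure}{Theorem \ref{t:measure}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
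\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\lbd}{\underline{\dim}_B}

\title[Every fiber of a generic continuous function]{The dimension of every fiber of a generic continuous function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $K$ be a compact metric space. Balka determined the largest Hausdorff, packing and topological dimension among the fibers of the generic continuous function $f\colon K\to\R^n$, and he found the dimensions of all fibers when $K$ is sufficiently homogeneous.

We give a formula for these dimensions which holds for every fiber and every $K$. We also show that the local dimension of a fiber at $x$ depends only on $K$ and $x$, with at most $n$ exceptional points in each fiber. The number $n$ is optimal, and this local statement holds for every monotone, measurable notion of dimension.

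The proof rests on a transfer theorem: given any co-meager set of maps, each fiber of the generic $f$ agrees near all but $n$ of its points with the zero set of one of these maps.

As a further application, we prove that the $s$-dimensional Hausdorff measure of a fiber is zero or non-$\sigma$-finite, simultaneously for all fibers and all $s>0$. Concerning a question of Balka, we compute the largest upper box dimension of the fibers, and we show that the corresponding quantity for lower box dimension need not have a generic value.
\end{abstract}

\maketitle

\section{Introduction}

We write $\dim_t$, $\dim_H$, $\dim_P$, $\lbd$ and $\ubd$ for the topological, Hausdorff, packing, lower box and upper box dimension. Each of them is $-1$ on the empty set. Throughout, $n$ is a positive integer, $K$ is a non-empty compact metric space, and $C_n(K)$ is the Banach space of continuous maps from $K$ to $\R^n$. The word \emph{generic} refers to Baire category.

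\bigskip

Bruckner and Garg \cite{BG} described the topological structure of the level sets of the generic $f\in C_1([0,1])$, and Kato \cite{Ka} proved a higher dimensional theorem of the same type. On cubes, the Hausdorff dimension of the fibers was found by Kirchheim \cite{Ki}.

\begin{theorem}[Kirchheim]
If $m\geq n$ then the generic $f\in C_n([0,1]^m)$ satisfies $\dim_H f^{-1}(y)=m-n$ whenever $y\in\inter f([0,1]^m)$.
\end{theorem}

General domains require the following notion. It is due to Balka, Buczolich and Elekes \cite{BBE} for $n=1$ and to Darji and Elekes for larger $n$, see \cite{B}.

\begin{definition}
Put $\dim_{t^0H}=\dim_H$ and $\dim_{t^nH}\emptyset=-1$. For a non-empty metric space $X$, the \emph{$n$th inductive topological Hausdorff dimension} $\dim_{t^nH}X$ is the infimum of those $d$ for which $X$ has a basis of sets $U$ with $\dim_{t^{n-1}H}\partial U\leq d-1$.
\end{definition}

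Our starting point is the main theorem of \cite{B}, whose case $n=1$ is from \cite{BBE}.

\begin{theorem}[Balka]\label{t:old}
If $\dim_tK\geq n$ then the generic $f\in C_n(K)$ has the following properties:
\begin{enumerate}[(i)]
\item no fiber of $f$ has Hausdorff dimension greater than $\dim_{t^nH}K-n$;
\item if $s<\dim_{t^nH}K-n$ then $\{y:\dim_Hf^{-1}(y)\geq s\}$ has non-empty interior.
\end{enumerate}
\end{theorem}

The closest earlier work is the sequel \cite{B2}. For $\dim_*\in\{\dim_t,\dim_H,\dim_P\}$ let
$$d^n_*(K)=\inf\{\dim_*(K\setminus F): F\subseteq K \textrm{ is $\sigma$-compact and } \dim_tF<n\}.$$
By \cite[Theorem~4.2]{B2}, Theorem~\ref{t:old} holds with $\dim_*$ and $d_*^n(K)$ in place of $\dim_H$ and $\dim_{t^nH}K-n$. It is also shown in \cite{B2} that some fiber has dimension exactly $d_*^n(K)$, and the spaces for which all fibers over $\inter f(K)$ have this dimension are characterized by a homogeneity condition.

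Our aim is to find the dimension of each individual fiber with no assumption on $K$. For $x\in K$ and $s>0$ let
$$\dim_{t^nH}(K,x)=\lim_{r\to0+}\dim_{t^nH}B(x,r),\qquad K_s=\{x\in K:\dim_{t^nH}(K,x)\geq n+s\}.$$

\begin{intromain}[Main Theorem, simplified version]
For the generic $f\in C_n(K)$ and every $y\in f(K)$ we have
$$\dim_Hf^{-1}(y)=\sup\{s>0: y\in\inter f(K_s)\},$$
where $\sup\emptyset=0$. Moreover, all but at most $n$ points $x\in f^{-1}(y)$ satisfy
$$\lim_{r\to0+}\dim_H\left(f^{-1}(y)\cap B(x,r)\right)=\dim_{t^nH}(K,x)-n.$$
\end{intromain}

This contains Theorem~\ref{t:old}, see Remark~\ref{r:old}. In the full version the local statement is proved for every monotone, measurable function of compact sets. The global formula is proved for those which are also countably stable, such as $\dim_t$ and $\dim_P$.

\begin{introlsc}
For the generic $f\in C_n(K)$ the topological, Hausdorff and packing dimensions of $f^{-1}(y)$ are lower semicontinuous functions of $y\in f(K)$.
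\end{introlsc}

A single fiber $g^{-1}(0)$ is relatively easy to study. The Kuratowski--Ulam Theorem carries its generic properties over to a co-meager set of fibers. Our main tool carries its local properties over to all fibers.

\begin{introtransfer}[Transfer Theorem, simplified version]
Let $\cG\subseteq C_n(K)$ be co-meager. For the generic $f\in C_n(K)$ and every $y\in\R^n$, all but at most $n$ points of $f^{-1}(y)$ have a neighborhood $U$ such that $f^{-1}(y)\cap U=g^{-1}(0)\cap U$ for some $g\in\cG$.
\end{introtransfer}

Kirchheim \cite{Ki} also showed that the fibers in his theorem have non-$\sigma$-finite $\cH^{m-n}$ measure, and \cite{B2} contains a result of this kind for packing measures. We obtain a dichotomy for Hausdorff measures on arbitrary compact spaces.

\begin{intromeasure}[simplified version]
For the generic $f\in C_n(K)$, for all $y\in\R^n$ and all $s>0$, the $\cH^s$ measure of $f^{-1}(y)$ is zero or non-$\sigma$-finite.
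\end{intromeasure}

Balka \cite[Question~7.12]{B} asked which notions describe the packing and box dimensions of the fibers, and he settled the packing case in \cite{B2}. Buczolich and Maga \cite{BM} studied box dimensions of level sets of generic real-valued H\"older functions, disregarding Lebesgue null sets of levels. We find both local box dimensions of every fiber at all but $n$ points, and we compute $\max_y\ubd f^{-1}(y)$. We also show that no quantity depending only on $K$ and $n$ can give $\sup_y\lbd f^{-1}(y)$ for the generic $f$.

Section~\ref{s:pre} collects notation and known results.

In Section~\ref{s:size} we attach an invariant $D_\Phi$ to each notion of size $\Phi$ and use it to describe the generic zero set. In Section~\ref{s:equiv} we express $D_\Phi$ without reference to Baire category in the classical cases.

Section~\ref{s:transfer} is devoted to the Transfer Theorem. In Section~\ref{s:main} we deduce the Main Theorem and show that its bounds on exceptional points are sharp.

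Hausdorff measures and box dimensions are treated in Section~\ref{s:end}.

\section{Preliminaries}\label{s:pre}

Closed and open balls are denoted by $B(x,r)$ and $U(x,r)$. We put $B(A,r)=\{x:\dist(x,A)\leq r\}$, where $\dist(x,\emptyset)=\infty$. Let $\cK(K)$ be the space of compact subsets of $K$ with the Hausdorff metric, the empty set being an isolated point.

Fix a countable dense subset of $K$ and take the closed balls with rational radii centered at its points. Let $\cB$ be the countable family generated by these balls and $\emptyset$ under finite unions and intersections. If $A$ is compact and $U\supseteq A$ is open, then $A\subseteq\inter B\subseteq B\subseteq U$ for some $B\in\cB$.

A set $L$ is a \emph{partition} between $A$ and $B$ in a space $X$ if $X\setminus L$ is the union of two disjoint open sets containing $A$ and $B$, respectively.

For a map $g$ into $\R^n$ let $Z(g)=g^{-1}(0)$. Compactness gives the following.

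\begin{fact}\label{f:usc}
If $U\subseteq K$ is open then $\{g\in C_n(K):Z(g)\subseteq U\}$ is open.
\end{fact}

A \emph{gauge function} is a continuous non-decreasing $h\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The associated Hausdorff measure is $\cH^h$, and the Hausdorff content is
$$\cH^h_\infty(A)=\inf\left\{\sum_{i=1}^\infty h(\diam U_i):A\subseteq\bigcup_{i=1}^\infty U_i\right\}.$$
They have the same null sets. If $h(r)=r^s$ then we write $\cH^s$ and $\cH^s_\infty$. By slightly enlarging the sets of a cover we obtain the next fact.

\begin{fact}\label{f:content}
If $\cH^h_\infty(A)<c$ then $\cH^h_\infty(U)<c$ for some open $U\supseteq A$. Consequently, a decreasing sequence of compact sets of content at least $c$ has an intersection of content at least $c$.
\end{fact}

Let $N_\delta(A)$ be the least number of open sets of diameter at most $\delta$ covering $A$. For $A\neq\emptyset$ the box dimensions are the lower and upper limits of $\log N_\delta(A)/\log(1/\delta)$ as $\delta\to0+$. One may instead count the largest number of points of $A$ with mutual distances greater than $\delta$, see \cite{F}.

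For Baire category and analytic sets we refer to \cite{Ke}.

\begin{fact}\label{f:meager}
Let $\cM\subseteq C_n(K)$. Suppose that every neighborhood of every point of $\cM$ contains a non-empty open set $\cV$ such that $\cM\cap\cV$ is meager. Then $\cM$ is meager.
\end{fact}

\begin{proof}
Let $\cO$ be the union of all open sets that meet $\cM$ in a meager set. By separability $\cM\cap\cO$ is meager, and $\cM\setminus\cO$ lies in the nowhere dense set $\partial\cO$.
\end{proof}

By the Tietze Extension Theorem, an $\R^n$-valued continuous map on a compact subset of $K$ has an extension to $K$ with the same norm. Thus restriction is a continuous open surjection, and \cite[Lemma~2.7]{BBE2} gives the following.

\begin{lemma}\label{l:res}
Let $\emptyset\neq C\subseteq K$ be compact. Under the restriction map $C_n(K)\to C_n(C)$, images and preimages of co-meager sets are co-meager.
\end{lemma}

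The next theorem is the characterization of dimension by stable values, see \cite[Theorems~VI~1 and VI~2]{HW}.

\begin{theorem}\label{t:stable}
If $\dim_tK<n$ then the maps without zeros form a dense open subset of $C_n(K)$. If $\dim_tK\geq n$ then there is a non-empty open subset of $C_n(K)$ all of whose members have a zero.
\end{theorem}

Part (i) below is due to Hurewicz, see \cite[p.~124]{Ku}. For part (ii) see \cite[Subsections~1.2 and 1.3]{B2}, where the statement on boundary points is derived from Kato's work \cite{Ka}.

\begin{theorem}[Hurewicz, Kato, Balka]\label{t:card}
The generic $f\in C_n(K)$ satisfies the following.
\begin{enumerate}[(i)]
\item If $\dim_tK<n$ then $\#f^{-1}(y)\leq n$ for all $y\in\R^n$.
\item If $\dim_tK\geq n$ then $\inter f(K)\neq\emptyset$, the fibers over $\inter f(K)$ have cardinality continuum, and the fibers over $\partial f(K)$ have at most $n$ points.
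\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:card}
Let $C\subseteq K$ be compact. For the generic $f\in C_n(K)$
$$\inter f(C)=\{y\in\R^n: f^{-1}(y)\cap C\textrm{ is infinite}\}.$$
\end{corollary}

\begin{proof}
By Lemma~\ref{l:res} we may assume that $C=K$. If $\dim_tK<n$ then the generic $f$ omits all values in $\Q^n$ by Theorem~\ref{t:stable}, so $\inter f(K)=\emptyset$. The rest is Theorem~\ref{t:card}.
\end{proof}

\section{Size functions and the generic zero set}\label{s:size}

\begin{definition}
A \emph{size function} on $K$ is a map $\Phi\colon\cK(K)\to[-1,\infty]$ such that
\begin{enumerate}[(i)]
\item $\Phi(\emptyset)=-1$, and $\Phi(A)\leq\Phi(B)$ whenever $A\subseteq B$;
\item $\Phi$ is measurable with respect to the $\sigma$-algebra generated by the analytic sets.
\end{enumerate}
It is \emph{countably stable} if it vanishes on singletons and $\Phi(A)=\sup_i\Phi(A_i)$ whenever a compact set $A$ is the union of countably many compact sets $A_i$. The \emph{local size} of a compact set $A$ at $x\in A$ is
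$$\Phi(A,x)=\lim_{r\to0+}\Phi(A\cap B(x,r)).$$
\end{definition}

The topological, Hausdorff and box dimensions are Borel functions on $\cK(K)$, and the packing dimension satisfies (ii) by a theorem of Mattila and Mauldin \cite{MM}. Hence all five are size functions, and $\dim_t$, $\dim_H$, $\dim_P$ are countably stable.

For compact $C\subseteq K$ the map $Z\colon C_n(C)\to\cK(K)$ is upper semicontinuous by Fact~\ref{f:usc}, hence Borel. Therefore the sets $\{g\in C_n(C):\Phi(Z(g))>t\}$ have the Baire property. This is our only use of (ii).

\begin{definition}
Put $D_\Phi(\emptyset)=-1$. For non-empty compact $C\subseteq K$ and for $x\in K$ let
\begin{align*}
D_\Phi(C)&=\min\{t\in[-1,\infty]:\Phi(Z(g))\leq t\textrm{ for the generic }g\in C_n(C)\},\\
d_\Phi(x)&=\inf_{r>0}D_\Phi(B(x,r)).
\end{align*}
\end{definition}

The minimum exists because countable intersections of co-meager sets are co-meager. Lemma~\ref{l:res} shows that $D_\Phi$ is monotone, so $d_\Phi$ is upper semicontinuous.

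The next lemma inserts a rescaled map at a place where a given map is small. This idea appears in \cite[Theorem~3.6]{BBE2} and \cite[Section~7]{B}.

\begin{lemma}\label{l:paste}
Let $C,F\subseteq K$ be disjoint compact sets with $C\neq\emptyset$, and let $t<D_\Phi(C)$. Assume that $g\in C_n(K)$ and $|g|<\eps$ on $C$. Then there is an open set $\cV\subseteq U(g,2\eps)$ which contains a map equal to $g$ on $F$, and whose generic element $u$ satisfies $\Phi(Z(u)\cap C)>t$.
\end{lemma}

\begin{proof}
The set $\{v\in C_n(C):\Phi(Z(v))>t\}$ has the Baire property and is not meager, so it is co-meager in an open ball $\cU$. As this set is invariant under multiplication by positive numbers, we may assume that $\cU\subseteq U(0,\eps)$. Let
$$\cV=\{u\in U(g,2\eps):u|_C\in\cU\}.$$
Take $v\in\cU$. The map equal to $v-g$ on $C$ and to $0$ on $F$ has an extension $w\in C_n(K)$ with $\|w\|<2\eps$. Then $g+w\in\cV$, and $g+w=g$ on $F$. The last assertion follows from Lemma~\ref{l:res}.
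\end{proof}

\begin{theorem}\label{t:zero}
Let $\Phi$ be a size function on $K$. For the generic $g\in C_n(K)$
\begin{enumerate}[(i)]
\item $\Phi(Z(g),x)=d_\Phi(x)$ for all $x\in Z(g)$;
\item $\Phi(Z(g))=\lim_{r\to0+}D_\Phi(B(Z(g),r))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:res}, the generic $g$ satisfies $\Phi(Z(g)\cap B)\leq D_\Phi(B)$ for all $B\in\cB$. Both $\{x\}$ and $Z(g)$ have arbitrarily small neighborhoods in $\cB$, so the inequality $\leq$ holds in (i) and (ii).

For $B\in\cB$ and $t\in\Q$ let $\cM(B,t)$ be the set of those $g$ for which $\Phi(Z(g)\cap B)\leq t$ and $d_\Phi(x)>t$ for some $x\in Z(g)\cap\inter B$. Take such $g$ and $x$, and let $\eps>0$. Choose a ball $C=B(x,r)\subseteq B$ on which $|g|<\eps$. As $D_\Phi(C)>t$, Lemma~\ref{l:paste} gives a non-empty open subset of $U(g,2\eps)$ which meets $\cM(B,t)$ in a meager set. By Fact~\ref{f:meager} the set $\cM(B,t)$ is meager. If $\Phi(Z(g),x)<d_\Phi(x)$ for some $x\in Z(g)$, then $g$ lies in one of these countably many sets. This proves (i).

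If $Z(g)=\emptyset$ then both sides of (ii) equal $-1$. For $t\in\Q$ consider those $g$ for which $Z(g)\neq\emptyset$ and
$$\Phi(Z(g))\leq t<\lim_{r\to0+}D_\Phi(B(Z(g),r)).$$
They form a meager set by the same argument, now with $C=B(Z(g),r)$, where $r$ is so small that $|g|<\eps$ on $C$. This proves (ii).
\end{proof}

\section{Equivalent definitions of $D_\Phi$}\label{s:equiv}

\begin{definition}
For compact $C\subseteq K$ let
$$p_\Phi(C)=\sup_{(A_i,B_i)}\ \inf_{(L_i)}\ \Phi(L_1\cap\dots\cap L_n).$$
Here $(A_1,B_1),\dots,(A_n,B_n)$ run over the pairs of disjoint closed subsets of $C$, and $L_i$ runs over the partitions between $A_i$ and $B_i$ in $C$.
\end{definition}

The passage between partitions and fibers in the next proof is standard, compare \cite[Lemma~6.11]{B}.

\begin{theorem}\label{t:part}
Let $\Phi$ be a size function and let $\emptyset\neq C\subseteq K$ be compact. If $\{g\in C_n(C):\Phi(Z(g))\leq t\}$ is $G_\delta$ for all $t\in\R$, then $D_\Phi(C)=p_\Phi(C)$.
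\end{theorem}

\begin{proof}
Let pairs $(A_i,B_i)$ be given. The maps $g=(g_1,\dots,g_n)$ with $g_i<0$ on $A_i$ and $g_i>0$ on $B_i$ for all $i$ form a non-empty open set. One of them satisfies $\Phi(Z(g))\leq D_\Phi(C)$. The partitions $L_i=g_i^{-1}(0)$ show that $p_\Phi(C)\leq D_\Phi(C)$.

For the converse let $t>p_\Phi(C)$. It suffices to prove that the $G_\delta$ set in the statement is dense. Given $g\in C_n(C)$ and $\eps>0$, put $A_i=\{g_i\leq-\eps\}$ and $B_i=\{g_i\geq\eps\}$. There are disjoint open sets $U_i\supseteq A_i$ and $V_i\supseteq B_i$ in $C$ such that the sets $L_i=C\setminus(U_i\cup V_i)$ satisfy $\Phi(\bigcap_iL_i)\leq t$. Let $w_i$ be $\min\{\eps,\dist(\cdot,L_i)\}$ on $V_i$, the negative of this expression on $U_i$, and zero on $L_i$. The continuous function
$$u_i=\max\{g_i-\eps,0\}+\min\{g_i+\eps,0\}+w_i$$
is positive on $V_i$, negative on $U_i$ and zero on $L_i$, and $|u_i-g_i|\leq2\eps$. Thus $u=(u_1,\dots,u_n)$ satisfies $\|u-g\|\leq2\eps\sqrt n$ and $\Phi(Z(u))\leq t$.
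\end{proof}

\begin{corollary}\label{c:values}
Let $C\subseteq K$ be compact with $\dim_tC\geq n$.
\begin{enumerate}[(i)]
\item If $\Phi=\dim_H$ then $D_\Phi(C)=\dim_{t^nH}C-n$.
\item If $\Phi=\lbd$ then $D_\Phi(C)=p_\Phi(C)$.
\item If $\Phi=\dim_*$ is $\dim_t$ or $\dim_P$, then $D_\Phi(C)=d^n_*(C)$.
\end{enumerate}
If $\dim_tC<n$ instead, then $D_\Phi(C)=-1$ for every size function $\Phi$.
\end{corollary}

\begin{proof}
The last statement follows from Theorem~\ref{t:stable}. For $t\geq0$ we have
\begin{align*}
\{g:\dim_HZ(g)\leq t\}&=\bigcap_{m=1}^\infty\left\{g:\cH_\infty^{t+1/m}(Z(g))<1/m\right\},\\
\{g:\lbd Z(g)\leq t\}&=\bigcap_{m=1}^\infty\ \bigcup_{0<\delta<1/m}\left\{g:N_\delta(Z(g))\leq\delta^{-t-1/m}\right\}.
\end{align*}
These sets are $G_\delta$ by Facts~\ref{f:usc} and \ref{f:content}, and for $t<0$ the left hand sides are open. So Theorem~\ref{t:part} applies to both dimensions. This gives (ii). It also gives (i), since \cite[Theorem~4.4]{B} states that $\dim_{t^nH}C=p_{\dim_H}(C)+n$ if $\dim_tC\geq n$.

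For (iii) we use the version of Theorem~\ref{t:old} for $\dim_*$ from \cite{B2}. Its first part gives $D_\Phi(C)\leq d_*^n(C)$. The generic $f\in C_n(C)$ satisfies $\dim_*f^{-1}(y)\leq D_\Phi(C)$ for all $y\in\Q^n$, so its second part gives the opposite inequality.
\end{proof}

\section{The Transfer Theorem}\label{s:transfer}

\begin{definition}
Let $\cG\subseteq C_n(K)$ and $A\subseteq K$. A point $x\in A$ is a \emph{$\cG$-regular} point of $A$ if $A\cap U=Z(g)\cap U$ for some $g\in\cG$ and some neighborhood $U$ of $x$. The other points of $A$ are \emph{$\cG$-singular}.
\end{definition}

\begin{theorem}[Transfer Theorem]\label{t:transfer}
Let $\cG\subseteq C_n(K)$ be co-meager. For the generic $f\in C_n(K)$
\begin{enumerate}[(i)]
\item every fiber of $f$ has at most $n$ $\cG$-singular points;
\item for $1\leq k\leq n$, the set of those $y$ for which $f^{-1}(y)$ has at least $k$ $\cG$-singular points has Hausdorff dimension at most $n-k$;
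\item $f^{-1}(y)\in\{Z(g):g\in\cG\}$ for all $y$ outside a set of Hausdorff dimension at most $n-1$.
\end{enumerate}
\end{theorem}

The proof has two steps. First we replace $\cG$ by a sequence of open conditions which are unaffected by rescaling a map near its zeros. Then we stretch the target space, so that a condition which holds for a few fibers comes to hold for most fibers.

\begin{definition}
Let $\emptyset\neq C\subseteq K$ be compact. For $g,u\in C_n(C)$ write $g\sim u$ if $Z(g)=Z(u)$ and there is a constant $\lambda>0$ such that $g=\lambda u$ on an open subset of $C$ containing $Z(g)$. This is an equivalence relation. The \emph{saturation} $[\cU]$ of $\cU\subseteq C_n(C)$ is the union of the classes meeting $\cU$. We call $\cU$ \emph{saturated} if $[\cU]=\cU$.
\end{definition}

\begin{lemma}\label{l:open}
If $\cU\subseteq C_n(C)$ is open then so is $[\cU]$.
\end{lemma}

\begin{proof}
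Let $u\sim g\in\cU$, and let $g=\lambda u$ on an open set $U\supseteq Z(g)$. If $v\in C_n(C)$ is small enough, then $g+\lambda v\in\cU$, and the zeros of $g+\lambda v$ and of $u+v$ lie in $U$ by Fact~\ref{f:usc}. On $U$ we have $g+\lambda v=\lambda(u+v)$. Hence $u+v\sim g+\lambda v$, so $u+v\in[\cU]$.
\end{proof}

\begin{lemma}\label{l:sat}
Let $\cG\subseteq C_n(C)$ be co-meager. There are dense, open, saturated sets $\cO_1\supseteq\cO_2\supseteq\cdots$ in $C_n(C)$ such that for each $u\in\bigcap_m\cO_m$ there is a $g\in\cG$ with $Z(u)=Z(g)$.
\end{lemma}

\begin{proof}
For $B\in\cB$ the set $\cF_B=\{g\in C_n(C):Z(g)\cap B\neq\emptyset\}$ is closed, so $\partial\cF_B$ is nowhere dense. Choose dense open sets $\cG_m$ with
\begin{equation}\label{e:Gm}
\bigcap_{m=1}^\infty\cG_m\subseteq\cG\setminus\bigcup_{B\in\cB}\partial\cF_B.
\end{equation}

We define families $\mathfrak U_m$ of non-empty open sets, starting with $\mathfrak U_0=\{C_n(C)\}$. For $\cU\in\mathfrak U_{m-1}$ consider the non-empty open sets $\cV$ with
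\begin{equation}\label{e:child}
\cl\cV\subseteq\cU\cap\cG_m\quad\textrm{and}\quad\diam\cV\leq1/m.
\end{equation}
Among them choose a maximal family with pairwise disjoint saturations, and call its members the children of $\cU$. Let $\mathfrak U_m$ consist of the children of all members of $\mathfrak U_{m-1}$. By induction, distinct members of $\mathfrak U_m$ have disjoint saturations.

The union of the saturations of the children of $\cU$ is dense in $[\cU]$. Otherwise it misses a non-empty open set $\cW\subseteq[\cU]$, and hence it misses $[\cW]$. The set $[\cW]\cap\cU$ is non-empty, and it is open by Lemma~\ref{l:open}. So it contains a non-empty open $\cV$ satisfying \eqref{e:child}, and $[\cV]\subseteq[\cW]$ contradicts maximality. It follows that the sets
$$\cO_m=\bigcup\{[\cU]:\cU\in\mathfrak U_m\}$$
are dense, open, saturated and decreasing.

Let $u\in\bigcap_m\cO_m$. For each $m$ there is a unique $\cU_m\in\mathfrak U_m$ with $u\in[\cU_m]$, and by uniqueness $\cU_{m+1}$ is a child of $\cU_m$. By \eqref{e:child} and completeness $\bigcap_m\cU_m=\{g\}$ for some $g\in\bigcap_m\cG_m$. Choose $g_m\in\cU_m$ with $g_m\sim u$. Then $g_m\to g$ and $Z(g_m)=Z(u)$, so $Z(u)\subseteq Z(g)$.

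If $x\in Z(g)\setminus Z(u)$, take $B\in\cB$ containing $x$ and disjoint from $Z(u)$. Then $g\in\cF_B$ and $g_m\notin\cF_B$ for all $m$. Thus $g\in\partial\cF_B$, contrary to \eqref{e:Gm}. Hence $Z(u)=Z(g)$.
\end{proof}

The next proof uses shifted grids of cubes. This is a classical device of dimension theory, familiar from Kolmogorov's superposition theorem and from \cite{O}.

\begin{lemma}\label{l:grid}
Let $1\leq k\leq n+1$ and $\eps>0$. For $1\leq i\leq k$ let $\emptyset\neq C_i\subseteq K$ be compact and let $\cO^i\subseteq C_n(C_i)$ be dense, open and saturated. For $f=(f_1,\dots,f_k)\in\prod_{i=1}^kC_n(C_i)$ put
$$Y(f)=\{y\in\R^n:f_i-y\notin\cO^i\textrm{ for all }1\leq i\leq k\}.$$
Then the following set is open and dense in $\prod_{i=1}^kC_n(C_i)$:
$$\cW=\begin{cases}
\{f:\cH_\infty^{n-k+\eps}(Y(f))<\eps\}&\textrm{if }k\leq n,\\
\{f:Y(f)=\emptyset\}&\textrm{if }k=n+1.
\end{cases}$$
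\end{lemma}

\begin{proof}
The maps without zeros form a single equivalence class, which is open. So they all belong to $\cO^i$, and in particular $Y(f)\subseteq f_1(C_1)$. Moreover, the set $\{(f,y):y\in Y(f)\}$ is closed. By compactness, $\{f:Y(f)\subseteq V\}$ is open for every open $V\subseteq\R^n$. Together with Fact~\ref{f:content} this shows that $\cW$ is open.

By the Baire Category Theorem, those $f$ for which
\begin{equation}\label{e:rat}
f_i-z\in\cO^i\quad\textrm{for all }z\in\Q^n\textrm{ and }1\leq i\leq k
\end{equation}
form a dense set. Fix such an $f$ and a rational $\rho\in(0,1)$. It is enough to find $g\in\cW$ with $\|g_i-f_i\|\leq\rho\sqrt n$ for all $i$.

Let $\Lambda_i=\rho(\mathbb Z+i/k)\subseteq\Q$. Only finitely many of the cubes $z+[-\rho/2,\rho/2]^n$ with $z\in\Lambda_i^n$ meet $f_i(C_i)$, and for $w$ in any other such cube the map $f_i-w$ has no zero. As $\cO^i$ is open, \eqref{e:rat} yields a $\tau\in(0,\rho/2)$ such that for all $i$
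\begin{equation}\label{e:tau}
f_i-w\in\cO^i\quad\textrm{whenever }w\in z+(-\tau,\tau)^n\textrm{ and }z\in\Lambda_i^n.
\end{equation}

Let $0<\eta<\rho/(2k)$ and $\lambda=(\rho/2-\eta)/\tau$. We define an increasing homeomorphism $\psi_i$ of $\R$ on each interval $[a-\rho/2,a+\rho/2]$ with $a\in\Lambda_i$. It fixes the endpoints, it satisfies
$$\psi_i(a+r)=a+\lambda r\quad\textrm{for }|r|\leq\tau,$$
and it is affine on the two remaining subintervals. Let $\Psi_i\colon\R^n\to\R^n$ act as $\psi_i$ in each coordinate, and set $g_i=\Psi_i\circ f_i$. Then $\|g_i-f_i\|\leq\rho\sqrt n$.

Suppose that every coordinate of $y$ is at distance greater than $\eta$ from $\Lambda_i+\rho/2$. Then $y=\Psi_i(w)$, where $w$ lies in a cube $Q=z+(-\tau,\tau)^n$ with $z\in\Lambda_i^n$. As $\Psi_i$ is injective, $Z(g_i-y)=Z(f_i-w)$. On the open neighborhood $f_i^{-1}(Q)$ of this set we have
$$g_i-y=\lambda(f_i-w).$$
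Thus $g_i-y\sim f_i-w$, and \eqref{e:tau} implies $g_i-y\in\cO^i$.

Consequently, if $y\in Y(g)$ then for each $i\in\{1,\dots,k\}$ there is a $j(i)\in\{1,\dots,n\}$ with
$$\dist(y_{j(i)},\Lambda_i+\rho/2)\leq\eta.$$
The sets $\Lambda_i+\rho/2$ have mutual distances at least $\rho/k>2\eta$, so the indices $j(i)$ are distinct. For $k=n+1$ this is impossible, and hence $Y(g)=\emptyset$.

Let $k\leq n$. Then $Y(g)$ lies in the ball $B(0,\|f_1\|+\sqrt n)$, and within distance $\eta\sqrt k$ of a locally finite union of $(n-k)$-dimensional affine subspaces. Neither the ball nor the subspaces depend on $\eta$. So $Y(g)$ can be covered by at most $M\eta^{k-n}$ sets of diameter at most $\eta$, with $M$ independent of $\eta$. Therefore $\cH_\infty^{n-k+\eps}(Y(g))\leq M\eta^\eps$, which is less than $\eps$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Let $1\leq k\leq n+1$, and let $C_1,\dots,C_k\in\cB$ be non-empty and pairwise disjoint. Put
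$$X(f;C_1,\dots,C_k)=\{y:f^{-1}(y)\cap C_i\neq Z(g)\cap C_i\textrm{ for all }g\in\cG\textrm{ and all }i\}.$$
We claim that the generic $f\in C_n(K)$ satisfies
\begin{equation}\label{e:X}
\dim_HX(f;C_1,\dots,C_k)\leq n-k.
\end{equation}
For $k=n+1$ this means that the set is empty.

By Lemma~\ref{l:res} the set $\{g|_{C_i}:g\in\cG\}$ is co-meager in $C_n(C_i)$. Let $\cO^i_1\supseteq\cO^i_2\supseteq\cdots$ be the sets assigned to it by Lemma~\ref{l:sat}, and let
$$Y_m(f)=\{y:f|_{C_i}-y\notin\cO^i_m\textrm{ for all }i\}.$$
These sets increase with $m$. If $y\in X(f;C_1,\dots,C_k)$, then for each $i$ the map $f|_{C_i}-y$ lies outside $\cO^i_m$ for all large $m$. Hence
$$X(f;C_1,\dots,C_k)\subseteq\bigcup_{m=1}^\infty Y_m(f).$$

As the $C_i$ are disjoint, $C_n(\bigcup_iC_i)$ can be identified with $\prod_iC_n(C_i)$. So we can apply Lemmas~\ref{l:grid} and \ref{l:res}. If $k=n+1$ then all the sets $Y_m(f)$ are empty for the generic $f$. If $k\leq n$ then the generic $f$ satisfies
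$$\cH_\infty^{n-k+1/l}(Y_m(f))\leq\cH_\infty^{n-k+1/l}(Y_l(f))<1/l\quad\textrm{for all }l\geq m,$$
so $\dim_HY_m(f)\leq n-k$ for all $m$. This proves \eqref{e:X}.

Since $\cB$ is countable, the generic $f$ satisfies \eqref{e:X} for all choices of $k$ and $C_1,\dots,C_k$. Suppose that $f^{-1}(y)$ has $k$ distinct $\cG$-singular points. They have pairwise disjoint neighborhoods $C_1,\dots,C_k\in\cB$, and then $y\in X(f;C_1,\dots,C_k)$. This gives (i) and (ii). Taking $k=1$ and $C_1=K$ gives (iii).
\end{proof}

\section{The proof of the Main Theorem}\label{s:main}

For a size function $\Phi$ on $K$ let
\begin{align*}
K_s&=\{x\in K:d_\Phi(x)\geq s\},\\
E(f,y)&=\{x\in f^{-1}(y):\Phi(f^{-1}(y),x)\neq d_\Phi(x)\}.
\end{align*}
The sets $K_s$ are compact, and they decrease as $s$ grows.

\begin{theorem}[Main Theorem]\label{t:main}
Let $K$ be a compact metric space and let $\Phi$ be a size function on $K$. For the generic $f\in C_n(K)$ the following hold.
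\begin{enumerate}[(i)]
\item We have $\#E(f,y)\leq n$ for all $y\in\R^n$, and for $1\leq k\leq n$
$$\dim_H\{y:\#E(f,y)\geq k\}\leq n-k.$$
\item For all $y$ outside a set of Hausdorff dimension at most $n-1$
$$\Phi(f^{-1}(y))=\lim_{r\to0+}D_\Phi\left(B(f^{-1}(y),r)\right).$$
\item If $\Phi$ is countably stable then for every $y\in f(K)$
$$\Phi(f^{-1}(y))=\sup\{s>0:y\in\inter f(K_s)\},\quad\textrm{where }\sup\emptyset=0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cG$ be the co-meager set of maps satisfying both statements of Theorem~\ref{t:zero}. If $x$ is a $\cG$-regular point of $f^{-1}(y)$, witnessed by $g\in\cG$, then
$$\Phi(f^{-1}(y),x)=\Phi(Z(g),x)=d_\Phi(x).$$
Thus $E(f,y)$ consists of $\cG$-singular points, and (i) follows from Theorem~\ref{t:transfer}~(i) and (ii). Statement (ii) follows from Theorem~\ref{t:transfer}~(iii).

For (iii), let $f$ satisfy (i) and also the conclusion of Corollary~\ref{c:card} for all the sets $K_s$ with rational $s>0$. Fix $y\in f(K)$, and let $a$ be the supremum in (iii).

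If $0<s<a$ is rational then $y\in\inter f(K_s)$, so $f^{-1}(y)\cap K_s$ is infinite. This set contains a point $x\notin E(f,y)$, and thus
$$\Phi(f^{-1}(y))\geq\Phi(f^{-1}(y),x)=d_\Phi(x)\geq s.$$
As the fiber is non-empty, also $\Phi(f^{-1}(y))\geq0$. Hence $\Phi(f^{-1}(y))\geq a$.

If $s>a$ is rational then $F=E(f,y)\cup(f^{-1}(y)\cap K_s)$ is finite. Every $x\in f^{-1}(y)\setminus F$ satisfies $\Phi(f^{-1}(y),x)<s$, so it lies in some $B\in\cB$ with $\Phi(f^{-1}(y)\cap B)<s$. Countable stability gives $\Phi(f^{-1}(y))\leq s$. Hence $\Phi(f^{-1}(y))\leq a$.
\end{proof}

The simplified version is the case $\Phi=\dim_H$. Indeed, if all balls around $x$ have topological dimension at least $n$, then $d_\Phi(x)=\dim_{t^nH}(K,x)-n$ by Corollary~\ref{c:values}. Otherwise both numbers are negative, because $\dim_{t^nH}X=\dim_tX$ whenever $\dim_tX<n$, see \cite[Fact~3.2]{B}.

\begin{corollary}\label{c:lsc}
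For the generic $f\in C_n(K)$ the topological, Hausdorff and packing dimensions of $f^{-1}(y)$ are lower semicontinuous functions of $y\in f(K)$.
\end{corollary}

\begin{proof}
For every $a\geq0$ the set $\{y:\Phi(f^{-1}(y))>a\}=\bigcup_{s>a}\inter f(K_s)$ is open.
\end{proof}

\begin{remark}\label{r:old}
The analogue of Theorem~\ref{t:old} follows for every countably stable $\Phi$. Let $\dim_tK\geq n$. As $K_s=\emptyset$ for $s>D_\Phi(K)\geq 0$, no fiber of the generic $f$ has size greater than $D_\Phi(K)$. If $0<s<D_\Phi(K)$ then $\dim_tK_s\geq n$. Indeed, otherwise the generic $g$ has no zero in $K_s$, so $\Phi(Z(g))\leq s$ by Theorem~\ref{t:zero}~(i) and stability. Thus for the generic $f$ the set $\inter f(K_s)$ is non-empty by Theorem~\ref{t:card}, and all fibers over it have size at least $s$. For $s\leq0$ one uses $\inter f(K)$.
\end{remark}

\begin{remark}
None of the bounds in (i) can be lowered. Let $\Phi=\dim_H$, and let $K$ be the disjoint sum of the boxes $Q_i=\{x\in[-2,2]^{n+1}:x_i\leq0\}$, where $1\leq i\leq n$. Then $d_\Phi\equiv1$, since $\dim_t\leq\dim_{t^nH}\leq\dim_H$ by \cite[Theorem~3.5]{B}.

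Let $\pi\colon K\to\R^n$ be the projection to the first $n$ coordinates, and let $f\in U(\pi,1/2)$. Then $f(Q_i)$ misses the face $y_i=1$ of $[-1,1]^n$, and by Brouwer's fixed point theorem it contains a neighborhood of the face $y_i=-1$. So $L_i=\partial f(Q_i)\cap[-1,1]^n$ is a partition between these faces. Partitions between the $k$ pairs of opposite faces of a $k$-cube always have a common point \cite[Theorem~1.8.1]{E}. Fixing the last $n-k$ coordinates, we see that $L_1\cap\dots\cap L_k$ projects onto $[-1,1]^{n-k}$. Hence this set is non-empty and has Hausdorff dimension at least $n-k$.

If $f$ is generic and $y\in L_i$, then $f^{-1}(y)\cap Q_i$ is finite and non-empty by Corollary~\ref{c:card}, so it is contained in $E(f,y)$. Therefore $\#E(f,y)\geq k$ for all $y\in L_1\cap\dots\cap L_k$.
\end{remark}

\section{Strengthening of the Main Theorem}\label{s:end}

\subsection{Hausdorff measures of fibers}

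\begin{definition}
For a gauge function $h$ let $K^h$ be the set of points $x\in K$ with the following property. For every $r>0$ there are pairs $(A_1,B_1),\dots,(A_n,B_n)$ of disjoint closed subsets of $B(x,r)$ such that $\cH^h(\bigcap_iL_i)>0$ whenever each $L_i$ is a partition between $A_i$ and $B_i$ in $B(x,r)$.

A set is \emph{$h$-extreme} if its $\cH^h$ measure is zero or non-$\sigma$-finite. For $h(r)=r^s$ we say \emph{$s$-extreme}.
\end{definition}

\begin{theorem}\label{t:measure}
Let $h$ be a gauge function. For the generic $f\in C_n(K)$
\begin{enumerate}[(i)]
\item $f^{-1}(y)$ has non-$\sigma$-finite $\cH^h$ measure if $y\in\inter f(K^h)$, and zero $\cH^h$ measure for all other $y$;
\item $f^{-1}(y)$ is $s$-extreme for all $y\in\R^n$ and all $s>0$.
\end{enumerate}
\end{theorem}

Part (ii) concerns uncountably many gauge functions, so it does not follow from (i). We first prove two lemmas on zero sets.

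\begin{lemma}\label{l:h}
Let $h$ be a gauge function. For the generic $g\in C_n(K)$ the set $Z(g)$ is $h$-extreme.
\end{lemma}

\begin{proof}
For $B\in\cB$ and rational $c>0$ let
$$\cF(B,c)=\{g\in C_n(K):\cH^h_\infty(Z(g)\cap B)\geq c\}.$$
This set is closed by Facts~\ref{f:usc} and \ref{f:content}. Let $\cO(B,c)$ be the union of the open sets $\inter\cF(B_0,c)\cap\inter\cF(B_1,c)$, taken over all disjoint $B_0,B_1\in\cB$ contained in $B$.

We show that $\cO(B,c)$ is dense in $\inter\cF(B,c)$. Assume that $U(g,2\eps)\subseteq\cF(B,c)$. Choose distinct $y_0,y_1\in\R^n$ with $|y_j|<\eps$, and disjoint $C_0,C_1\in\cB$ with $g^{-1}(y_j)\subseteq\inter C_j$. There is a $u\in U(g,\eps)$ which equals $g-y_j$ on $C_j$ for $j=0,1$. If $v\in C_n(K)$ is small enough, then $g-y_j+v\in\cF(B,c)$ and $Z(g-y_j+v)\subseteq C_j$. Hence
$$Z(u+v)\cap B\cap C_j=Z(g-y_j+v)\cap B$$
has content at least $c$. So $u\in\inter\cF(B\cap C_j,c)$ for $j=0,1$, and $u\in\cO(B,c)$.

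It follows that the sets $\cF(B,c)\setminus\cO(B,c)$ are nowhere dense. Let $g$ lie in none of them, and suppose that $\cH^h(Z(g))>0$. Then $g\in\cF(K,c)$ for some $c$. Starting from $B_\emptyset=K$, we can recursively choose $B_\sigma\in\cB$ for all finite binary words $\sigma$ such that $g\in\cF(B_\sigma,c)$ and $B_{\sigma0},B_{\sigma1}$ are disjoint subsets of $B_\sigma$. The compact sets $Z(g)\cap\bigcap_mB_{\alpha|m}$, where $\alpha\in\{0,1\}^\N$, are pairwise disjoint. They have positive $\cH^h$ measure by Fact~\ref{f:content}. As there are uncountably many of them, $Z(g)$ is not $\sigma$-finite.
\end{proof}

\begin{lemma}\label{l:s}
For the generic $g\in C_n(K)$ the set $Z(g)$ is $s$-extreme for all $s>0$.
\end{lemma}

\begin{proof}
Let $\Phi=\dim_H$ and $d=d_\Phi$. Let $T$ be the set of values taken by $d$ at its points of local maximum. Each such value is the maximum of $d$ on a member of $\cB$, so $T$ is countable.

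For disjoint $B_1,B_2\in\cB$ let $\cM(B_1,B_2)$ be the set of those $g$ for which the maximum of $d$ on $Z(g)$ is not in $T$ and is attained both in $Z(g)\cap\inter B_1$ and in $Z(g)\cap B_2$. We claim that this set is meager.

Let $g\in\cM(B_1,B_2)$ and $\eps>0$, and let the maximum be attained at $x\in Z(g)\cap\inter B_1$. As $d(x)\notin T$, there is an $x'\in\inter B_1$ with $|g(x')|<\eps$ and $d(x')>d(x)$. Choose $t$ with $d(x)<t<d(x')$, and a ball $C=B(x',r)\subseteq B_1$ on which $|g|<\eps$. Apply Lemma~\ref{l:paste} with $F=B_2$. Since $g$ has no zero in the compact set $B_2\cap K_t$, the members of $\cV$ without a zero in this set form a non-empty open set $\cV'\subseteq U(g,2\eps)$.

The generic $u\in\cV'$ satisfies $\dim_HZ(u)>t$, so $Z(u)$ meets $K_t$ by Theorem~\ref{t:zero}~(i) and stability. But $d<t$ on $Z(u)\cap B_2$, and hence $u\notin\cM(B_1,B_2)$. The claim follows from Fact~\ref{f:meager}.

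The generic $g$ lies in no $\cM(B_1,B_2)$ and satisfies Theorem~\ref{t:zero}~(i). By Lemma~\ref{l:h} its zero set is also $s$-extreme for all $s\in T\cap(0,\infty)$. Suppose that for such a $g$ the set $Z(g)$ has positive, $\sigma$-finite $\cH^s$ measure, where $s>0$. Then $s\notin T$ and $\dim_HZ(g)=s$, so $d\leq s$ on $Z(g)$. The set $\{x\in Z(g):d(x)<s\}$ is covered by countably many sets of dimension less than $s$, so it is $\cH^s$-null. Therefore $d$ attains the value $s$ at two distinct points of $Z(g)$. This puts $g$ into some $\cM(B_1,B_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Let $\cG$ be the set of those $g\in C_n(K)$ for which $Z(g)\cap B$ is $h$-extreme and $s$-extreme for all $B\in\cB$ and $s>0$. It is co-meager by Lemma~\ref{l:res} and by Lemmas~\ref{l:h} and \ref{l:s} applied to the spaces $B$. By Theorem~\ref{t:transfer}, each fiber of the generic $f$ is the union of a finite set and countably many sets $Z(g)\cap B$ with $g\in\cG$ and $B\in\cB$. Countable unions of extreme sets are extreme. This proves (ii), and shows that all fibers are $h$-extreme.

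It remains to decide which fibers are $\cH^h$-null. Put $\Phi(\emptyset)=-1$. For non-empty compact $A$ let $\Phi(A)=0$ if $\cH^h(A)=0$, and $\Phi(A)=1$ otherwise. By Facts~\ref{f:usc} and \ref{f:content} this is a Borel, countably stable size function to which Theorem~\ref{t:part} applies. Hence $K_s=K^h$ for $0<s\leq1$, and $K_s=\emptyset$ for $s>1$. By Theorem~\ref{t:main}~(iii), for the generic $f$ we have $\cH^h(f^{-1}(y))>0$ exactly when $y\in\inter f(K^h)$.
\end{proof}

\subsection{Box dimensions of fibers}

Let
$$S=\{x\in K:\dim_tB(x,r)\geq n\textrm{ for all }r>0\}.$$
This set is compact, and it is non-empty if $\dim_tK\geq n$. The use of stable values in the next proof follows \cite[Lemma~7.2]{B}. For the related case of packing dimension see \cite{B2}.

\begin{theorem}\label{t:upper}
Let $\dim_tK\geq n$. For the generic $f\in C_n(K)$
\begin{enumerate}[(i)]
\item for every $y\in\R^n$, all but at most $n$ points $x\in f^{-1}(y)$ belong to $S$ and satisfy $\ubd(f^{-1}(y),x)=\ubd(S,x)$;
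\item $\max_{y\in\R^n}\ubd f^{-1}(y)=\ubd S$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $B\in\cB$, rational $t>0$ and $m\in\N^+$ consider the maps $g$ such that, for some $\delta<1/m$, the set $Z(g)\cap B$ contains more than $\delta^{-t}$ points with mutual distances greater than $\delta$. Let $\cP(B,t,m)$ be the interior of the set of these maps.

We claim that if $x\in S\cap\inter B$, $\ubd(S,x)>t$ and $g(x)=0$, then $g$ is a limit of maps $u\in\cP(B,t,m)$ with $u(x)=0$. Given $\eps>0$, choose $r$ such that $B(x,2r)\subseteq B$ and $|g|<\eps$ on $B(x,2r)$. For some $\delta<1/m$ there are more than $\delta^{-t}$ points $x_j\in S\cap B(x,r)\setminus\{x\}$ with mutual distances greater than $\delta$. Take closed balls $C_j\subseteq B(x,2r)\setminus\{x\}$ around them whose mutual distances still exceed $\delta$. By Theorem~\ref{t:stable} and rescaling, there are $u_j\in C_n(C_j)$ with $\|u_j\|<\eps$ such that all maps close to $u_j$ have a zero. There is a $u\in U(g,2\eps)$ with $u(x)=0$ and $u|_{C_j}=u_j$ for all $j$. Then $u\in\cP(B,t,m)$, which proves the claim.

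The set $K\setminus S$ is covered by countably many closed balls of topological dimension less than $n$. So $Z(g)\subseteq S$ for the generic $g$, by Theorem~\ref{t:stable} and Lemma~\ref{l:res}. The generic $g$ also avoids all the boundaries $\partial\cP(B,t,m)$. Take such a $g$. If $x\in Z(g)\cap\inter B$ and $\ubd(S,x)>t$, then the claim gives $g\in\cP(B,t,m)$ for all $m$, so $\ubd(Z(g)\cap B)\geq t$. Therefore $\ubd(Z(g),x)=\ubd(S,x)$ for all $x\in Z(g)$. Now (i) follows from Theorem~\ref{t:transfer}.

By (i), each fiber of the generic $f$ has only finitely many points outside $S$, so its upper box dimension is at most $\ubd S$. By compactness and the finite stability of $\ubd$, there is an $x_0\in S$ with $\ubd(S,x_0)=\ubd S$. For rational $0<t<\ubd S$ and $m\in\N^+$ the set $\{f:f-f(x_0)\in\cP(K,t,m)\}$ is open, and it is dense by the claim. Hence for the generic $f$ the fiber through $x_0$ has upper box dimension $\ubd S$.
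\end{proof}

For the lower box dimension, parts (i) and (ii) of the Main Theorem hold with $D_\Phi$ given by partitions, see Corollary~\ref{c:values}. However, Theorem~\ref{t:old} has no analogue in this case, whatever is put in place of $\dim_{t^nH}K-n$.

\begin{theorem}\label{t:lower}
There are a compact set $K\subseteq\R^{n+1}$ and non-empty open sets $\cU,\cV\subseteq C_n(K)$ such that $\sup_y\lbd f^{-1}(y)$ is zero for the generic $f\in\cU$ and is at least $\log2/\log9$ for every $f\in\cV$.
\end{theorem}

\begin{proof}
We start from the standard example showing that $\lbd$ is not finitely stable. Split $\N^+$ into $I_1$ and $I_2$, where $m\in I_1$ if and only if $j!\leq m<(j+1)!$ for some odd $j$. For $i=1,2$ let
$$X_i=\Big\{2i+\sum_{m\in I_i}a_m3^{-m}:a_m\in\{0,1\}\Big\}.$$
Up to a constant factor, $N_{3^{-m}}(X_i)$ equals $2^{\#(I_i\cap[1,m])}$. Both $I_1$ and $I_2$ have lower density zero, while one of them contains at least half of $\{1,\dots,m\}$ for each $m$. So $\lbd X_i=0$ and $\lbd(X_1\cup X_2)\geq\log2/\log9$. Let $C_i=X_i\times[0,1]^n$ and $K=C_1\cup C_2$.

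We show that all non-empty fibers of the generic $f\in C_n(C_i)$ have lower box dimension zero. Consider the maps $g$ of the following form. The set $X_i$ is split into finitely many clopen pieces, and over each piece $g(x,z)$ depends only on $z$ and is affine and injective on every simplex of a triangulation of $[0,1]^n$. As $X_i$ is totally disconnected, these maps are dense in $C_n(C_i)$.

For such a $g$, the projection of $g^{-1}(B(y,\delta))$ to $[0,1]^n$ is the union of a bounded number of sets of diameter $O(\delta)$, uniformly in $y$. Hence there is an $M$ such that
$$N_\delta(f^{-1}(y))\leq MN_\delta(X_i)\quad\textrm{for all }\delta\in(0,1),\ f\in U(g,\delta),\ y\in\R^n.$$
Given $m$, we can choose $\delta<1/m$ with $MN_\delta(X_i)\leq\delta^{-1/m}$. Thus, for each $m$, there is a dense open set of maps $f$ satisfying $\sup_yN_\delta(f^{-1}(y))\leq\delta^{-1/m}$ for some $\delta<1/m$. Intersecting these sets proves the assertion. By Lemma~\ref{l:res} we can therefore take $\cU=\{f:f(C_1)\cap f(C_2)=\emptyset\}$.

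Let $\pi(x,z)=z$ and $\cV=U(\pi,1/2)$, and let $y$ be the center of $[0,1]^n$. If $f\in\cV$ and $x\in X_1\cup X_2$, then $z\mapsto y+z-f(x,z)$ maps $B(y,1/2)$ into itself, so it has a fixed point. Hence $f^{-1}(y)$ projects onto $X_1\cup X_2$, and $\lbd f^{-1}(y)\geq\log2/\log9$.
\end{proof}

A box dimension can be concentrated at a single point, so the exceptional points of a fiber may affect its box dimensions. Our formula for these dimensions, Theorem~\ref{t:main}~(ii), leaves out a set of values $y$ of Hausdorff dimension at most $n-1$.

\begin{question}
Is there a formula which gives the lower or upper box dimension of $f^{-1}(y)$ for the generic $f\in C_n(K)$ and every $y\in f(K)$?
\end{question}

\end{document}
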